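# A Transceiver Design Achieving the Optimal Diversity-Multiplexing Region of MISO Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the optimal tradeoff between the rates and the individual diversity orders of the users of a multiple-input single-output broadcast channel is determined. There are $N$ transmit antennas and $K$ users, ranked by channel norm, and the transmitter knows the channel. Seo, Sung and Jafarkhani showed that, for $K\le N$ and a fixed rate, the $k$-th user can attain diversity order $N(K-k+1)$. Here the whole region of achievable diversity tuples is obtained in closed form, for all $N$ and $K$, all multiplexing gains and a broad class of fading laws. The converse holds for all codes of all lengths. The region is achieved in a single channel use by a polynomial-time lattice precoder, with receivers that have no channel knowledge. It is further shown that, below an explicit multiplexing gain, all users simultaneously attain their single-user outage probabilities up to a factor $1+o(1)$.

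## I. Introduction

In the multiple-input single-output (MISO) broadcast channel (BC), a transmitter with $N$ antennas serves $K$ single-antenna users. Dirty paper coding (DPC) achieves its capacity region [2], but needs long codes. Zero-forcing (ZF) beamforming is simple, but under Rayleigh fading its diversity order is only $N-K+1$. Both drawbacks matter when packets must be delivered quickly and reliably.

Building on two-user grouping [3], Seo, Sung and Jafarkhani [1] studied a *mixture architecture*, which uses ZF between groups of users, and superposition coding with successive interference cancellation (SIC) within each group. Their main theorem states that, for $K\le N$, i.i.d. Rayleigh fading and a fixed target rate, the user with the $k$-th largest channel norm attains diversity order $N(K-k+1)$. They left open the optimal diversity-multiplexing tradeoff (DMT) of the MISO BC.

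Several related results are known. The DMT was introduced in [4] and found for the multiple-access channel in [5]. Through uplink-downlink duality [6], the latter gives the exponent of the *common* outage of unranked BC users with long codes. The DMT under a weighted sum-rate constraint was studied in [7], and unequal user diversities without transmitter channel knowledge in [8]. Switching users off to control their individual outages goes back to [9]. Vector perturbation [10] combined with lattice reduction [11] attains diversity order $N$ for $K\le N$ at fixed rates [12], and integer-forcing with long codes comes within a constant gap of the sum capacity [13]. These results do not determine which individual diversity orders the ranked users can attain together when their rates grow with the signal-to-noise ratio (SNR).

In this paper, we answer this question. Our contributions are as follows:

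- We find the exact region of diversity tuples for all $N$, $K$ and multiplexing gains (Theorem 1). The diversity orders of [1] are its zero-multiplexing corner.
- We achieve the region with block length one, without DPC, SIC, time sharing or receiver channel knowledge. The precoder builds on [10]–[12]. The new ingredient is a random rescaling of each user's lattice, selected through the phase of the received signal.
- For equal rates, we find the range in which every user keeps its single-user tradeoff, and the optimal outage constants in it (Theorem 2).
- We show that the mixture architecture is optimal at low multiplexing gains but not at high ones, and we determine how accurate the transmitter's channel knowledge must be to preserve the region.

*Notations:* $[k]=\{1,\dots,k\}$, $(x)^+=\max(x,0)$, and $r(S)=\sum_{k\in S}r_k$, with $R(S)$ defined likewise. Logarithms are binary, and $\mathbb Z[\mathrm i]$ is the set of Gaussian integers. We write $f\doteq P^{-d}$ if $f=P^{-d+o(1)}$ as $P\to\infty$. A quantity is *negligible* if it decays faster than every power of $P$. The positive constants $c,C$ do not depend on $P$ and may change from line to line.

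## II. The Channel Model and Preliminaries

### A. The Channel Model

Receiver $u\in[K]$ has channel vector $\mathbf g_u\in\mathbb C^N$, constant over a block. The integers $N,K\ge1$ are arbitrary. We assume that $\mathbf G=[\mathbf g_1,\dots,\mathbf g_K]$ has a bounded density that is bounded away from zero near $\mathbf G=\mathbf 0$, and that all moments of $\|\mathbf G\|$ are finite. This covers Rayleigh and Rician fading with any nonsingular correlation and unequal path losses.

Sort the channels as $\|\mathbf h_1\|>\dots>\|\mathbf h_K\|$. As in [1], *User $k$* is the receiver with channel $\mathbf h_k$. It observes

$$y_k=\mathbf h_k^H\mathbf x+n_k,\qquad n_k\sim\mathcal{CN}(0,1),$$

with independent noises. The transmitter knows $\mathbf G$, and its average power is at most $P$ for each $\mathbf G$.

In a code of length $T$, which may depend on $P$, the messages are independent, and that of User $k$ is uniform on $\lceil2^{TR_k}\rceil$ values. The rates $R_k=R_k(P)$ satisfy

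$$R_k/\log P\to r_k\ge0,\qquad \liminf R_k>0 .$$

Fixed rates correspond to $r_k=0$. Let $p_k$ be the error probability of User $k$, averaged over fading, messages and noise. A tuple $(D_1,\dots,D_K)\in[0,\infty)^K$ is *achievable* if some family of codes has $p_k\le P^{-D_k+o(1)}$ for every $k$.

### B. Preliminaries: The Point-to-Point Tradeoff

With $n=\min(m,N)$, the DMT curve of an $m\times N$ channel [4] is

$$\Phi_m(x)=\sum_{i=1}^{n}(m+N+1-2i)\min\{1,(i-x)^+\}. \tag{1}$$

It joins the points $(j,(m-j)(N-j))$, $j=0,\dots,n$, by line segments and vanishes for $x\ge n$. It is convex, and

$$\Phi_m(x)\ge mN-(m+N-1)x,\quad\text{with equality for }0\le x\le1. \tag{2}$$

For a nonempty $S\subseteq[K]$, let $\mathbf H_S$ have columns $\mathbf h_k$, $k\in S$, and put

$$I_S=\log\det(\mathbf I+P\,\mathbf H_S^H\mathbf H_S).$$

The ranking makes these columns dependent, so (1) does not directly describe the lower tail of $I_S$.

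## III. The Lattice Transceiver Architecture

Let $P\ge4$ and set

$$b=\log P,\qquad J=\lceil b^2\rceil,\qquad Q=\frac{P}{(2\cdot3^KJK)^2}.$$

Divide the complex plane into $J$ equal angular sectors, bounded by the rays at multiples of $2\pi/J$. The architecture has three parts.

*A.1 (Symbols):* Let $q_k=K\lceil2^{R_k/2}\rceil$. The message of User $k$ is represented by a Gaussian integer $a_k$ whose real and imaginary parts lie in $\{0,\dots,q_k/K-1\}$. Its symbol is $s_k=k-1+Ka_k$.

*A.2 (Receivers):* Receiver $u$ stores one scaling factor $\xi_{u,j}$ for each sector $j$. The factors are drawn independently and uniformly from the annulus $1/2\le|\xi|\le1$, independently of $\mathbf G$, and are known to the transmitter. If the received sample $y$ lies in sector $j$, the receiver rounds $\xi_{u,j}y/(4b)$ to the nearest $\nu\in\mathbb Z[\mathrm i]$. It reads its rank $k$ from $\mathrm{Re}\,\nu \bmod K$, and then its symbol from $\nu\bmod q_k$.

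*A.3 (Transmitter):* A strong common beam steers each received sample into a chosen sector. A weaker perturbation, of power at most $Q$, then places the samples near the required lattice points.

### A. Precoder Design and Its Achievable Rates

The common beam comes from the following elementary variant of [1, Lemma 2].

**Lemma 1.** *For every $\mathbf w_0\in\mathbb C^N$ there is a $\mathbf w$ with $\|\mathbf w-\mathbf w_0\|\le1/2$ and $|\mathbf h_k^H\mathbf w|\ge3^{-K}\|\mathbf h_k\|/2$ for all $k$.*

*Proof:* Start from $\mathbf w_0$. For $k=1,\dots,K$, add $3^{-k}e^{\mathrm i\phi_k}\mathbf h_k/\|\mathbf h_k\|$, choosing $\phi_k$ so that the modulus of the inner product with $\mathbf h_k$ increases by $3^{-k}\|\mathbf h_k\|$. The later steps reduce that modulus by at most $3^{-k}\|\mathbf h_k\|/2$. Finally, $\sum_k3^{-k}<1/2$. ∎

Take $\mathbf w$ from Lemma 1 with $\mathbf w_0=\mathbf 0$. Modulo $2\pi/J$, the $K$ phases of $\mathbf h_k^H\mathbf w$ leave a gap of length at least $2\pi/(JK)$. After multiplying $\mathbf w$ by a suitable phase, we may therefore assume that each of them is at least $\pi/(JK)$ away from every sector boundary. The candidate beams are

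$$\mathbf x_j=\sqrt P\,e^{2\pi\mathrm ij/J}\mathbf w,\qquad j=0,\dots,J-1.$$

Let $\xi_k^{(j)}$ be the factor that User $k$ applies in the sector containing $\mathbf h_k^H\mathbf x_j$. As $j$ varies, each user visits every sector once. Hence, for each given $\mathbf G$, the $KJ$ variables $\xi_k^{(j)}$ are independent and uniform on the annulus.

For a nonempty set $A$ of users to be served, define

$$\mathbf M=b^2\mathbf I+Q\,\mathbf H_A^H\mathbf H_A,\qquad \mathbf B_j=\mathrm{diag}\big(4bq_k/\xi_k^{(j)}\big)_{k\in A},\qquad \Lambda_j=\mathbf M^{-1/2}\mathbf B_j\,\mathbb Z[\mathrm i]^{|A|}.$$

We regard $\Lambda_j$ as a real lattice of dimension $2|A|$. Its dual is $\Lambda_j^*=\mathbf M^{1/2}\mathbf B_j^{-H}\mathbb Z[\mathrm i]^{|A|}$. The set $A$ is *accepted* if both of the following hold:

1. $Q\|\mathbf h_k\|^2\ge b^2$ for all $k\in A$.
2. For some $j$, the Lenstra–Lenstra–Lovász (LLL) algorithm [14] returns a basis of $\Lambda_j^*$ whose first vector has length at least $2^K$.

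For such a $j$, let $\mathbf c$ have entries $c_k=4bs_k/\xi_k^{(j)}-\mathbf h_k^H\mathbf x_j$. The transmitter uses Babai's nearest-plane algorithm [15] to find $\mathbf z\in\mathbb Z[\mathrm i]^{|A|}$ such that

$$\mathbf f=\mathbf c+\mathbf B_j\mathbf z\quad\text{satisfies}\quad\mathbf f^H\mathbf M^{-1}\mathbf f\le1, \tag{3}$$

and sends

$$\mathbf x=\mathbf x_j+Q\,\mathbf H_A\mathbf M^{-1}\mathbf f. \tag{4}$$

**Proposition 1.** *Fix $\mathbf G$ and $A$, and let $\Gamma=\log(K4^{K+6}b^2P/Q)=O(K+\log\log P)$.*

*(a) If $A$ is accepted, then for every choice of symbols the algorithm finds a solution of (3), we have $\|\mathbf x\|^2\le P$, and every User $k\in A$ with $|n_k|<b$ decodes correctly.*

*(b) Suppose that*

$$I_S\ge\sum_{k\in S}(2\log q_k+\Gamma)\quad\text{for all nonempty }S\subseteq A. \tag{5}$$

*Then $A$ is accepted with probability at least $1-2^{-J}$ over the scaling factors.*

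*Proof:* See Appendix A.

Since $2\log q_k\le R_k+2\log(2K)$, condition (5) is within $O(\log\log P)$ bits of the cut-set bounds $R(S)\le I_S$, for every channel realization.

### B. Adaptive User Selection

Given target diversity orders, choose a permutation $\sigma$ with $D_{\sigma(1)}\ge\dots\ge D_{\sigma(K)}$, and let $A_i=\{\sigma(1),\dots,\sigma(i)\}$. The transmitter serves the largest accepted set among $A_1,\dots,A_K$, and is silent if none is accepted. This takes at most $KJ$ LLL reductions and one nearest-plane step, in dimension at most $2K$. Both are polynomial-time algorithms, and no search over subsets of users is needed.

The performance of this rule is governed by the lower tail of $I_S$. Let

$$\ell_S=K+1-\min S-|S|$$

be the number of users outside $S$ that are weaker than the strongest member of $S$. Define

$$E_S(x)=\Phi_{|S|}(x)+N\ell_S(1-x)^+. \tag{6}$$

**Proposition 2.** *If $\rho=\rho(P)$ satisfies $\rho/\log P\to x\ge0$ and $\liminf\rho>0$, then*

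$$\Pr\{I_S\le\rho\}\doteq P^{-E_S(x)}.$$

*Proof:* See Appendix B.

The second term of (6) is the gain due to ranking. If all members of $S$ are in a deep fade, then $\ell_S$ further users must be in one as well.

## IV. Outage Analysis and the Optimal Diversity Region

We can now state our main result.

**Theorem 1.** *For all $N$, $K$ and $(r_1,\dots,r_K)$, the tuple $(D_1,\dots,D_K)$ is achievable if and only if*

$$\min_{k\in S}D_k\le\Phi_{|S|}\big(r(S)\big)+N\ell_S\big(1-r(S)\big)^+\quad\text{for all nonempty }S\subseteq[K]. \tag{7}$$

*Necessity holds for arbitrary block lengths, even if all receivers know $\mathbf G$. Every tuple satisfying (7) is achieved with $T=1$ by the transceiver of Section III.*

*Proof:* *i) Lower bound on the error probabilities:* Fix $S$, $\eta\in(0,1)$, and a realization $\mathbf G$ with

$$I_S\le(1-\eta)R(S).$$

The messages of the users in $S$ jointly take $L$ values, where $L\ge2$ and $\log L\ge TR(S)$. The time-averaged input covariance has trace at most $P$, so it is dominated by $P\mathbf I$. The mutual information between these messages and the outputs of the users in $S$ is therefore at most $TI_S\le(1-\eta)\log L$.

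Let $e$ be the conditional probability that some user in $S$ errs, and let $h_2$ be the binary entropy function. Fano's inequality gives

$$\eta\log L\le h_2(e)+e\log L\le\big(h_2(e)+e\big)\log L .$$

Thus $e\ge c(\eta)>0$, whatever the block length. By Proposition 2,

$$\sum_{k\in S}p_k\ge c(\eta)\Pr\{I_S\le(1-\eta)R(S)\}\doteq P^{-E_S((1-\eta)r(S))}.$$

Letting $\eta\to0$ proves (7).

*ii) Upper bound on the error probabilities:* Assume (7) and let $k=\sigma(i)$. If $A_i$ is accepted, then User $k$ is served, because the candidate sets are nested. By Proposition 1, the mean of $p_k$ over the scaling factors is at most

$$\sum_{\emptyset\ne S\subseteq A_i}\Pr\Big\{I_S<\sum_{l\in S}(2\log q_l+\Gamma)\Big\}+2^{-J}+e^{-b^2}.$$

The last two terms are negligible. By Proposition 2, the term indexed by $S$ has exponent $E_S(r(S))$. For $S\subseteq A_i$, condition (7) gives

$$E_S(r(S))\ge\min_{l\in S}D_l\ge D_k .$$

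So the mean of $p_k$ is at most $P^{-D_k+o(1)}$. By Markov's inequality, one fixed choice of the factors makes every $p_k$ at most $2K$ times its mean. ∎

The following corollary specializes the region to the setting of [1], where all users have the same rate and stronger users are better protected.

**Corollary 1.** *Let $r_1=\dots=r_K=r\in[0,1)$. Among the achievable tuples with $D_1\ge\dots\ge D_K$ there is a componentwise largest one, namely*

$$D_k(r)=\min_{1\le m\le k}\Big\{\Phi_m(mr)+N(K-k)(1-mr)^+\Big\}. \tag{8}$$

*In particular, $D_k(0)=N(K-k+1)$, also when $K>N$. The optimal overall diversity order is $D_K(r)$, which equals $N(1-r)$ when $K\le N$.*

*Proof:* For a nonincreasing tuple, the left side of (7) is $D_{\max S}$. Among sets with $|S|=m$ and $\max S=k$, the smallest value of $\ell_S$ is $K-k$, attained by consecutive ranks. This gives (8), which is itself nonincreasing in $k$. Applying it to constant tuples shows that the best overall order is $D_K(r)$.

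For $m\le N$ and integers $0\le j<m$, we have $m(N-j)\ge m(N-m+1)\ge N$. Hence $\Phi_m(x)\ge N(1-x/m)$ at the breakpoints, and so on all of $[0,m]$. If $K\le N$, the term $m=1$ is therefore the minimum in $D_K(r)$. ∎

The overall order $D_K(r)$ agrees with the multiple-access tradeoff of [5], as duality predicts for long codes.

### A. Attaining the Single-User Performance

Let $K\ge2$ and $R_1=\dots=R_K=R$, with multiplexing gain $r<1$. Even if it is served alone, User $k$ has diversity order at most $N(K-k+1)(1-r)$. Define

$$r_0=\frac{N}{N(K-1)+2}.$$

**Corollary 2.** *If $r\le r_0$, the orders $N(K-k+1)(1-r)$, $k\in[K]$, are simultaneously achievable. If $K\ge3$ and $r>r_0$, they are not.*

*Proof:* For $2\le m\le k\le K$, inequality (2) gives

$$\begin{aligned}&\Phi_m(mr)+N(K-k)(1-mr)^+-N(K-k+1)(1-r)\\&\qquad\ge(m-1)\big[N-r\big(m+N(K-k+1)\big)\big]\ \ge\ (m-1)N(1-r/r_0).\end{aligned}\tag{9}$$

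So for $r\le r_0$ the term $m=1$ is the minimum in (8).

Now let $K\ge3$, so that $r_0<1/2$, and take $m=k=2$. For $r_0<r\le1/2$, both inequalities in (9) are equalities and the difference is negative. For $1/2<r<1$, we have $\Phi_2(2r)=2(N-1)(1-r)<N(K-1)(1-r)$. ∎

For $K=2$, (8) shows that the threshold is $r_0=1/3$ when $N=1$. When $N\ge2$, both single-user orders are achievable for every $r<1$.

Below $r_0$, even the constants can be matched. For this statement we use the model and outage criterion of [1]: the $\mathbf g_u$ are i.i.d. $\mathcal{CN}(\mathbf 0,2\mathbf I)$, codes are long, and a user is in outage if the scheme does not support rate $R$ for it. With $\gamma=2^R-1$, the outage probability of User $k$ under any scheme is at least

$$p_k^{\rm su}=\Pr\{P\|\mathbf h_k\|^2<\gamma\}=(1+o(1))\binom{K}{k-1}\left[\frac1{N!}\Big(\frac{\gamma}{2P}\Big)^N\right]^{K-k+1}. \tag{10}$$

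The asymptotic form holds because at least $K-k+1$ of the $K$ independent squared norms must lie below $\gamma/P$.

**Theorem 2.** *If $r<r_0$, DPC with adaptive user selection gives every User $k$ outage probability $(1+o(1))p_k^{\rm su}$ simultaneously. If $r<1/(K+1)$, and in particular at any fixed rate, the same is achieved by a single superposition-and-SIC group with channel-dependent powers.*

*Proof:* See Appendix C.

Thus, in the regime of [1], sharing the transmitter asymptotically costs no user any SNR.

### B. Comparison with the Mixture Architecture

By Theorem 2, the mixture architecture with adaptive powers is optimal at small equal rates. This does not extend to all rates.

**Proposition 3.** *Let $2\le K\le N$, with i.i.d. Rayleigh fading and a common multiplexing gain $r\in(1/2,1)$. For any grouping, beams, powers and SIC order, the overall diversity order of the mixture architecture is at most $(N-K+1)(1-r)$.*

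*Proof:* In each group, one user decodes all the messages of that group. Supporting a group of two or more users therefore requires $2R\le\log(1+P\|\mathbf h_1\|^2)$, an event of negligible probability. Outside this event, all $K$ users can be supported only by singleton groups, that is, by ZF. The ZF gain of a given receiver is chi-square with $2(N-K+1)$ degrees of freedom. It falls below $\gamma/P$ with probability $\doteq P^{-(N-K+1)(1-r)}$. ∎

The optimum is $N(1-r)$, so for $K=N$ the mixture architecture loses at least a factor $N$.

### C. Imperfect Channel Knowledge

Suppose that $\mathbf G$ is the transmitter's estimate and still defines the ranks. Let the actual channel of User $k$ be $\mathbf h_k+\tilde{\mathbf h}_k$, where the errors $\tilde{\mathbf h}_k$ are i.i.d. $\mathcal{CN}(\mathbf 0,P^{-\alpha}\mathbf I)$ and independent of $\mathbf G$.

**Corollary 3.** *If $\alpha\ge1$, Theorem 1 holds unchanged. If $0\le\alpha<1$ and $K\ge2$, the region is strictly smaller at fixed rates, where $D_1\le N(1+\alpha(K-1))<NK$.*

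*Proof:* Let $\alpha\ge1$. Given $\mathbf G$ and $\mathbf x$, the effective noise $\tilde{\mathbf h}_k^H\mathbf x+n_k$ is Gaussian with variance at most $2$. Part ii) of the proof of Theorem 1 therefore holds with $e^{-b^2/2}$ in place of $e^{-b^2}$.

For part i), fix a small $\delta>0$. The event $\sum_k\|\tilde{\mathbf h}_k\|^2\le\delta/P$ is independent of $\mathbf G$ and has probability bounded away from zero. On this event, the value of $I_S$ for the actual channel is at most

$$\log\det(\mathbf I+2P\mathbf H_S^H\mathbf H_S)+|S|\log(1+2\delta).$$

Proposition 2 at power $2P$ then gives the same exponents.

Now let $\alpha<1$. The event $\|\mathbf h_1\|^2\le P^{-\alpha}$ has probability at least $cP^{-\alpha NK}$. Given this event, $\|\mathbf h_1+\tilde{\mathbf h}_1\|^2\le\delta/P$ has probability at least $cP^{-N(1-\alpha)}$. For small $\delta$, the Fano argument with $S=\{1\}$ gives $D_1\le\alpha NK+N(1-\alpha)$. ∎

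## V. A Numerical Example

The table evaluates (8) for $N=K=4$, where $r_0=2/7$.

| $r$ | $D_1(r)$ | $D_2(r)$ | $D_3(r)$ | $D_4(r)$ |
|---|---|---|---|---|
| 0 | 16 | 12 | 8 | 4 |
| 1/4 | 12 | 9 | 6 | 3 |
| 1/2 | 8 | 3 | 3 | 2 |
| 3/4 | 4 | 3/2 | 3/2 | 1 |

The first row is the result of [1]. In the second row, every user still has its single-user order. In the last two rows, Users 2 and 3 are limited by constraints involving several users. At $r=3/4$, the optimal overall order is $1$, whereas that of the mixture architecture is at most $1/4$.

## VI. Conclusion

In this paper, we have determined the diversity-multiplexing region of the MISO BC with ranked users and transmitter channel knowledge. A lattice precoder achieves the whole region in one channel use, and it tolerates estimation errors of variance $1/P$. Its guarantee is asymptotic, and we have not optimized the gap $\Gamma$ for moderate SNR. We have also not determined the outage constants for $r\ge r_0$, or the full region when the estimation error decays more slowly than $1/P$.

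## Appendix A: Proof of Proposition 1

*Part (a).* Fix a $j$ that passes the test. Write $m=|A|$ and $\xi_k=\xi_k^{(j)}$. Let $\mathbf v_1,\dots,\mathbf v_{2m}$ be the LLL-reduced basis of $\Lambda_j^*$, with Gram–Schmidt vectors $\hat{\mathbf v}_i$. We use three standard facts [14]–[16]:

- LLL reduction ensures $\|\hat{\mathbf v}_i\|^2\ge2^{1-i}\|\mathbf v_1\|^2$.
- The dual basis, in reverse order, is a basis of $\Lambda_j$ with Gram–Schmidt lengths $1/\|\hat{\mathbf v}_i\|$.
- For any target, the nearest-plane algorithm returns a lattice point whose squared distance from the target is at most one quarter of the sum of the squared Gram–Schmidt lengths.

For the target $-\mathbf M^{-1/2}\mathbf c$, the squared distance is therefore at most $4^m/(4\|\mathbf v_1\|^2)\le1$. This is (3).

Put $\mathbf x'=Q\mathbf H_A\mathbf M^{-1}\mathbf f$ and $\mathbf e=b^2\mathbf M^{-1}\mathbf f$. Then

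$$\mathbf H_A^H\mathbf x'+\mathbf e=\mathbf f,\qquad \frac{\|\mathbf x'\|^2}{Q}+\frac{\|\mathbf e\|^2}{b^2}=\mathbf f^H\mathbf M^{-1}\mathbf f\le1. \tag{11}$$

In particular, $\|\mathbf x\|\le\sqrt P/2+\sqrt Q\le\sqrt P$.

By Lemma 1 and the choice of phase, the distance from $\mathbf h_k^H\mathbf x_j$ to the boundary of its sector is at least

$$|\mathbf h_k^H\mathbf x_j|\sin\frac{\pi}{JK}\ge\frac{3^{-K}\sqrt P\,\|\mathbf h_k\|}{JK}=2\sqrt Q\,\|\mathbf h_k\|.$$

If $|n_k|<b$, the first acceptance condition gives

$$|y_k-\mathbf h_k^H\mathbf x_j|<\sqrt Q\,\|\mathbf h_k\|+b\le2\sqrt Q\,\|\mathbf h_k\|.$$

So $y_k$ lies in the intended sector, and User $k$ applies the factor $\xi_k$. By (3), (4) and (11),

$$\frac{\xi_ky_k}{4b}=s_k+q_kz_k+\frac{\xi_k(n_k-e_k)}{4b}.$$

The last term has modulus less than $1/2$, so rounding returns $s_k+q_kz_k$. Since $K$ divides $q_k$, the receiver recovers first $k$ and then $s_k$.

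*Part (b).* Let $\kappa=K4^{K+6}$. For $0<\beta\le1$ and a positive semidefinite $\mathbf X$ of size $|S|$, we have $\det(\mathbf I+\beta\mathbf X)\ge\beta^{|S|}\det(\mathbf I+\mathbf X)$. Taking $\beta=Q/(b^2P)$, condition (5) shows that the principal submatrices of $\mathbf M$ satisfy

$$\det\mathbf M_S\ge\prod_{k\in S}\kappa b^2q_k^2. \tag{12}$$

For $S=\{k\}$, this gives the first acceptance condition.

For the second condition, we count short dual vectors on average, in the spirit of the Minkowski–Hlawka theorem. Let $\xi$ be uniform on the annulus and let $z\ne0$ be a Gaussian integer. The density of $\xi^*z$ at a point $v\neq0$ equals $4/(3\pi|z|^2)$ if $|v|\le|z|\le2|v|$, and is zero otherwise. There are at most $8t^2$ nonzero Gaussian integers of modulus at most $t$. Hence these densities, summed over all $z\ne0$, are bounded by $128/(3\pi)<14$.

Fix $j$ and a nonempty $S\subseteq A$, and consider the integer vectors $\mathbf z$ with support exactly $S$. The factors are independent. So the densities of $\mathbf B_j^{-H}\mathbf z$ on $\mathbb C^S$, summed over these $\mathbf z$, are bounded by $\prod_{k\in S}14(4bq_k)^2$.

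The ellipsoid $\{\mathbf v\in\mathbb C^S:\mathbf v^H\mathbf M_S\mathbf v<4^K\}$ has volume at most $(\pi4^K)^{|S|}/\det\mathbf M_S$. By (12), the expected number of nonzero vectors of $\Lambda_j^*$ shorter than $2^K$ is at most

$$\sum_{\emptyset\ne S\subseteq A}\Big(\frac{224\pi\,4^K}{\kappa}\Big)^{|S|}\le\Big(1+\frac1{5K}\Big)^K-1<\frac12 .$$

If no such vector exists, every basis passes the test. Each $j$ therefore fails with probability at most $1/2$, and the $J$ trials are independent. ∎

## Appendix B: Proof of Proposition 2

Write $m=|S|$, $n=\min(m,N)$ and $\ell=\ell_S$. Put $\omega_i=m+N+1-2i$ for $i\in[n]$. Let $\omega_1'=\omega_1+N\ell$, and $\omega_i'=\omega_i$ for $i\ge2$. These weights decrease, so by (1) and (6),

$$E_S(x)=\min\Big\{\sum_{i=1}^n\omega_i'(1-t_i):\ 0\le t_i\le1,\ \sum_it_i\le x\Big\}, \tag{13}$$

with the minimum attained at $t_i=\min\{1,(x-i+1)^+\}$. Fix $\eta>0$.

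*i) Upper bound.* We adapt the eigenvalue method of [4]. By the moment assumption, the event $\|\mathbf G\|^2>P^\eta$ is negligible, and we discard it.

Suppose that $I_S\le\rho$. Then there are disjoint sets $U,V$ of receivers, with $|U|=m$ and $|V|=\ell$, such that the $n$ largest eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $\mathbf G_U^H\mathbf G_U$ satisfy

$$\prod_i(1+P\lambda_i)\le2^\rho,\qquad\|\mathbf g_v\|^2\le\lambda_1\quad(v\in V). \tag{14}$$

Indeed, take for $U$ the receivers with ranks in $S$, and for $V$ the remaining receivers with ranks above $\min S$. The number of pairs $(U,V)$ is constant and the density is bounded. It thus suffices to bound the Lebesgue volume of (14) for one pair.

The columns in $V$ contribute a factor $C\lambda_1^{N\ell}$, and the columns outside $U\cup V$ contribute $P^{O(\eta)}$. The complex Wishart Jacobian for $\mathbf G_U$ is

$$C\prod_i\lambda_i^{|N-m|}\prod_{i<j}(\lambda_i-\lambda_j)^2\le C\prod_i\lambda_i^{\omega_i-1}.$$

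The volume is therefore at most $P^{O(\eta)}\int\prod_i\lambda_i^{\omega_i'-1}d\lambda_i$, where the integral is over $\lambda_i\le P^\eta$ subject to the first condition in (14).

Divide each axis into $[0,1/P]$ and dyadic intervals above $1/P$. This gives $O((\log P)^n)$ boxes. Write the upper endpoints of a box as $P^{t_i-1}$. If the box meets the domain, then $0\le t_i\le1+\eta+o(1)$ and $\sum_it_i\le x+o(1)$. Its contribution to the integral is at most $P^{-\sum_i\omega_i'(1-t_i)}$. By (13),

$$\Pr\{I_S\le\rho\}\le P^{-E_S(x)+O(\eta)+o(1)}.$$

*ii) Lower bound.* We construct a set of channels on which the ranking is prescribed. Let $x'=(x-\eta)^+$, let $(t_i)$ be the above minimizer for $x'$, and put $\tau_i=\delta P^{t_i-1}$ with a small constant $\delta>0$. Then $\delta\ge\tau_1\ge\dots\ge\tau_n$.

Apply $n$ steps of Gaussian elimination to an $N\times m$ matrix $\mathbf A$. At step $i$, the first row and first column of the current Schur complement together contain $\omega_i$ entries. Require all these entries to have modulus in $[\sqrt{\tau_i}/2,\sqrt{\tau_i}]$. Each elimination step translates the remaining entries by a function of that row and column, so it preserves volume. The admissible matrices therefore have volume $c\prod_i\tau_i^{\omega_i}$.

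Each admissible $\mathbf A$ is a sum of $n$ rank-one matrices, the $i$-th of which has entries of modulus at most $2\sqrt{\tau_i}$. Hence the $i$-th singular value of $\mathbf A$ is at most $C_0\sqrt{\tau_i}$, where $C_0\ge\sqrt N$ depends only on $N$ and $K$. Each column of $\mathbf A$ has norm in $[\sqrt{\tau_1}/2,C_0\sqrt{\tau_1}]$, the lower bound coming from the first row.

Now form $\mathbf G$ as follows:

1. Place the columns of $\mathbf A$ at the positions in $S$.
2. At the $\ell$ other positions above $\min S$, use entries with modulus in $[\sqrt{\tau_1}/2,\sqrt{\tau_1}]$.
3. At the positions below $\min S$, use entries with modulus in $[\sqrt\delta/2,\sqrt\delta]$.
4. Multiply column $k$ by $(3C_0)^{-k}$, for every $k$.

The last step makes the column norms strictly decreasing, so $\mathbf h_k=\mathbf g_k$ for all $k$. It changes the volume by a constant factor and does not increase the singular values of the submatrix indexed by $S$.

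For small $\delta$, the resulting set lies where the density is bounded below. Its probability is therefore at least

$$c\prod_i\tau_i^{\omega_i'}\ge cP^{-E_S(x')}.$$

On this set,

$$I_S\le x'\log P+n\log(1+C_0^2\delta)\le\rho$$

for large $P$. When $x>0$, this follows from $x'<x$. When $x=0$, it follows from $\liminf\rho>0$ if $\delta$ is small enough.

Letting $\eta\to0$ in both bounds completes the proof. ∎

## Appendix C: Proof of Theorem 2

Fix $\epsilon\in(0,1/2)$. In each scheme below, the transmitter serves the largest prefix $[k]$ that the scheme can support. The outage probability of User $k$ is then at most the probability that $[k]$ cannot be supported. We show that this probability is at most $(1+O(\epsilon)+o(1))p_k^{\rm su}$. Letting $\epsilon\to0$ sufficiently slowly with $P$ proves the theorem.

*i) DPC.* We use the following form of duality [6]. Suppose that powers $P_j\ge0$ with $\sum_jP_j\le P$ satisfy

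$$|S|R\le\log\det\Big(\mathbf I+\sum_{j\in S}P_j\mathbf h_j\mathbf h_j^H\Big)\quad\text{for all }S\subseteq[k].$$

Then DPC with time sharing supports rate $R$ for all users in $[k]$.

Take $P_k=(1-\epsilon)P$, and $P_j=\epsilon P/K$ for $j<k$. By (10), the constraint for $S=\{k\}$ fails with probability $(1+O(\epsilon)+o(1))p_k^{\rm su}$.

For any other $S$, the right side is at least $I_S-|S|\log(K/\epsilon)$. By Proposition 2, that constraint fails with exponent at least $E_S(|S|r)$. This exponent strictly exceeds $N(K-k+1)(1-r)$. For $S=\{j\}$ with $j<k$, it equals $N(K-j+1)(1-r)$. For $|S|\ge2$, the claim follows from $\ell_S\ge K-k$, (9) and $r<r_0$. All these failures thus have probability $o(p_k^{\rm su})$.

*ii) Superposition and SIC.* Apply Lemma 1 with $\mathbf w_0=t\mathbf h_k/\|\mathbf h_k\|$, where $t=t(\epsilon)$ is large, and normalize the result. This gives a unit vector $\mathbf w$ with

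$$|\mathbf h_k^H\mathbf w|^2\ge\frac{\|\mathbf h_k\|^2}{1+\epsilon},\qquad|\mathbf h_j^H\mathbf w|^2\ge\frac{\|\mathbf h_j\|^2}{C}\quad\text{for all }j,$$

where $C=C(\epsilon)$. Send all $k$ streams on $\mathbf w$, and let User $j$ decode streams $k,k-1,\dots,j$ in that order. Put $\mu_i=\max_{j\le i}|\mathbf h_j^H\mathbf w|^{-2}$. The powers

$$P_i=\gamma\Big(\mu_i+\sum_{l<i}P_l\Big)$$

give a signal-to-interference-plus-noise ratio of at least $\gamma$ at every decoding step.

We have $\mu_i\le C/\|\mathbf h_i\|^2$ for $i<k$. Also $\mu_k\le(1+\epsilon)/\|\mathbf h_k\|^2+C/\|\mathbf h_{k-1}\|^2$, where the last term is absent if $k=1$. Therefore

$$\sum_{i=1}^kP_i=\gamma\sum_{i=1}^k2^{(k-i)R}\mu_i\le\frac{(1+\epsilon)\gamma}{\|\mathbf h_k\|^2}+2C\sum_{i<k}\frac{2^{(k-i+1)R}}{\|\mathbf h_i\|^2}.$$

The total exceeds $P$ only if the first term exceeds $(1-\epsilon)P$, or some other term exceeds $\epsilon P/K$. By (10), the first event has probability $(1+O(\epsilon)+o(1))p_k^{\rm su}$.

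With $m=k-i+1\ge2$, the event for index $i$ has exponent $N(K-i+1)(1-mr)$. This exceeds $N(K-k+1)(1-r)$ by

$$N(m-1)\big[1-(K-i+2)r\big],$$

which is positive for $r<1/(K+1)$. These events therefore have probability $o(p_k^{\rm su})$. ∎
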